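\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tF}{\widetilde F}
\newcommand{\tg}{\tilde g}
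\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ram}{Ram}

\title{A Higher Rank Torelli Theorem for Singular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The ground field is $\C$. A curve is a connected, reduced, projective
scheme of pure dimension one, and its genus is its arithmetic genus. A
property holds at a \emph{very general} point if it holds outside
countably many proper closed subsets. An open subset is \emph{big} if its
complement has codimension at least two.

Let $X$ be a Gorenstein curve with ample dualizing sheaf $\omega$. We
write $X_i$ for its components and $w_i$ for the degree of $\omega$ on
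$X_i$. The slope of a torsion free sheaf $F$ of rank $f_i$ on $X_i$ is
$\chi(F)/\sum f_iw_i$. On an integral curve, Gorenstein or not, one may
simply use $\chi(F)/\rk F$. Let $M_X(r,L)$ be the moduli space of
\emph{stable vector bundles} of rank $r$ and determinant $L$ (see
\cite{Se} for its construction). It is smooth and quasi-projective, and
for singular $X$ it is in general not complete.

For smooth $X$ of genus at least three, this space determines the curve.
It is natural to ask whether it still does so when $X$ degenerates. In
rank one the answer is no. The Jacobian of a curve of compact type
forgets where the components are attached, and even without separating
nodes the compactified Jacobian with its theta divisor can fail to
determine a stable curve \cite{CV}. We show that in higher rank nothing
is lost. Call a triple $(X,r,L)$ \emph{admissible} if it is of one of the
following two types.
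\begin{enumerate}
\item[(S)] $X$ is a Deligne--Mumford stable curve of genus $g\ge2$,
$r\ge3$, and $\deg L|_{X_i}=\kappa w_i$ for a number $\kappa$ independent
of $i$.
\item[(G)] $X$ is an integral Gorenstein curve of genus $g\ge4$, $r\ge2$,
and $L$ is arbitrary.
\end{enumerate}

\begin{mainthm}\label{thm:main}
Let $(X,r,L)$ and $(X',r',L')$ be admissible. If $M_X(r,L)$ and
$M_{X'}(r',L')$ are isomorphic, or merely have isomorphic big open
subsets, then $r=r'$ and $X\simeq X'$.
\end{mainthm}

No coprimality is assumed, and in type (G) there is no further condition
on the singularities. The theorem applies, for instance, to all integral
plane curves of degree at least five. It also applies to rational
Gorenstein curves with unibranch singularities, which have no first
cohomology at all. For stable curves it says that the higher rank Torelli
map is injective on the whole of $\overline M_g$:

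\begin{maincor}
Let $r\ge3$. Two stable curves $X$ and $X'$ of genus at least two are
isomorphic if and only if $M_X(r,\cO_X)\simeq M_{X'}(r,\cO_{X'})$.
\end{maincor}

\begin{proof}
Both triples are of type (S), with $\kappa=0$.
\end{proof}

The Gorenstein hypothesis cannot be omitted.

\begin{mainthm}\label{thm:example}
For each $g\ge3$ there are integral seminormal curves $X$ of genus $g$,
depending on $g-2$ moduli, such that for every $r\ge2$ the variety
$M_X(r,\cO_X)$ is independent of $X$.
\end{mainthm}

For smooth curves the Torelli theorem is due to Mumford and Newstead
\cite{MN}, Narasimhan and Ramanan \cite{NR1} and Tyurin \cite{Ty} in the
coprime case, and to Kouvidakis and Pantev \cite{KP} in general. The
results known to us for singular curves all concern nodes and coprime rank
and degree. Basu \cite{Ba} treats rank two on two smooth curves meeting at
one point, and Basu, Dan and Kaur \cite{BDK} treat rank two on an
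irreducible curve with one node. Basu and Das \cite{BaD} treat higher rank
on irreducible nodal curves by means of Gieseker's compactification. These
theorems are stated for compactified moduli spaces, whereas ours needs
only the open set of vector bundles. We do not settle the case of rank two
on reducible curves, nor that of genus two or three outside type (S).

Our route from the moduli space to the curve passes through symmetric
tensors, the Hitchin discriminant and projective duality. For smooth curves
this is the method of Hwang and Ramanan \cite{HR} and of Biswas, G\'omez
and Mu\~noz \cite{BGM}. It rests on the general Hitchin fibre being an
abelian variety, and for singular $X$ that fibre is not complete. Most of
our work goes into replacing completeness. Codimension estimates and Hecke
modifications show that stable bundles fill a big open subset of the
fibre, and we then compute the regular functions on it. The discriminant is
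found from the monodromy of the weight one cohomology of the fibres.

\section{The Plan of the Proof}\label{s:plan}

Until \S\ref{s:main} we fix an admissible triple and put $M=M_X(r,L)$ and
$n=(r^2-1)(g-1)$. Let $\nu\colon\tX=\coprod\tX_i\to X$ be the
normalization, $K$ its canonical bundle, and $\ad E$ the bundle of trace
free endomorphisms of $E$.

The stack $\cB$ of rank $r$ bundles $E$ with an isomorphism
$\det E\simeq L$ is smooth of dimension $n$. It is irreducible, because a
sufficiently ample twist of $E$ is an extension of its determinant by a
trivial bundle. Stable bundles are simple, so
$T^*_EM=H^0(\ad E\otimes\omega)$. The characteristic polynomial gives the
Hitchin map \cite{Hi}
\[
h\colon T^*M\longrightarrow B=\bigoplus_{j=2}^rB_j,\qquad
B_j=H^0(X,\omega^j).
\]
The space $B$ has dimension $n$, and we give $B_j$ the weight $j$. The
bundle $\omega^r$ is very ample, by \cite{DM} in type (S), and by
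\cite{CFHR} in type (G), where its degree is at least $2g+1$. Put
\[
R=\bigoplus_dH^0(M,\Sym^dT_M)=\cO(T^*M),\qquad A=h^*\cO(B)\subset R.
\]

\begin{step}
The general fibre of $h$ is a big open subset of a torsor under a connected
commutative group $P_b$. This is proved in \S\ref{s:hecke} from the
estimates of \S\ref{s:codim}. In type (S) it is a dimension count. In type
(G) we move a hypothetical divisor of non-stable bundles by Hecke
modifications.
\end{step}

\begin{step}
The graded Poisson algebra $R$ determines its subalgebra $A$
(\S\ref{s:tensors}). For very general $b$ the group $P_b$ has no
characters, and usually this gives $R=A$. If the smooth locus of $X$ is
$\C$ or $\C^*$, then $P_b$ may have additive quotients, and we recover $A$
as a centralizer.
\end{step}

\begin{step}
The map $h$ determines a local system on an open subset of $B$. The
singular set of this local system cuts out on $B_r$ the dual varieties of
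the components of $X$, together with pieces of hyperplanes. Biduality then
gives $X$ (\S\ref{s:main}).
\end{step}

\section{Codimension Estimates}\label{s:codim}

We shall use freely that on a Gorenstein curve the functor
$G\mapsto G^*$ is an exact duality on torsion free sheaves, and that
$H^j(G^*\otimes\omega)$ is dual to $H^{1-j}(G)$.

\subsection{Flags on a nodal curve}

In this subsection and the next the triple is of type (S). A \emph{flag}
in $E$ is a filtration of $\nu^*E$ by subbundles on each $\tX_i$. Its
\emph{type} consists of the ranks and degrees of these subbundles and the
relative position of the two filtrations at each node. There are countably
many types. Let $\fp\subset\ad E$ be the subsheaf preserving the flag, and
$\fu=(\ad E/\fp)^*$ its orthogonal under the trace form.

\begin{lem}\label{lem:flag}
Let $\cF$ be the stack of bundles in $\cB$ with a flag of a given type. Its
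infinitesimal automorphisms and deformations are $H^0(\fp)$ and
$H^1(\fp)$, and it is smooth of dimension $n-\chi(\fu\otimes\omega)$. The
cokernel of $H^1(\fp)\to H^1(\ad E)$ is dual to $H^0(\fu\otimes\omega)$.
\end{lem}

\begin{proof}
The gluing at a node ranges over one double coset of two parabolic
subgroups, which is a smooth orbit. Hence the objects of $\cF$ are
isomorphic locally on $X$, also in families, and $\fp$ is the sheaf of
their infinitesimal automorphisms. There are no obstructions on a curve, so
$\dim\cF=-\chi(\fp)$. The rest is Serre duality for $\ad E/\fp$.
\end{proof}

The next statement is proved by Laumon's argument \cite{La}.

\begin{cor}\label{cor:onto}
For general $E\in\cB$, the map $H^0(\ad E\otimes\omega)\to B$ is
surjective.
\end{cor}

\begin{proof}
A nilpotent Higgs field lies in $H^0(\fu\otimes\omega)$ for the flag formed
by the kernels of its powers. By Lemma \ref{lem:flag} and generic
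smoothness, the locus in $\cF$ where $H^0(\fu\otimes\omega)\ne0$ does not
dominate $\cB$. So the general $E$ has no nonzero nilpotent Higgs field.
Being weighted homogeneous, the map is then finite, and its source has
dimension at least $n$.
\end{proof}

\subsection{Non-stable and non-simple bundles on a stable curve}

\begin{prop}\label{prop:unstable}
The non-stable bundles have codimension at least two in $\cB$.
\end{prop}

\begin{proof}
Let $0\ne F\subsetneq E$ be a saturated subsheaf of slope at least that of
$E$. It determines subbundles of rank $f_i$ and degree $d_i$ on the
$\tX_i$, that is, a flag. Put $q_i=r-f_i$. At a node with branches on
$\tX_i$ and $\tX_j$ (possibly $i=j$) we have two subspaces of the fibre of
$E$. Let $k$ be the dimension of their intersection and $k'$ the
codimension of their sum. Write $f_i=k+a$ and $f_j=k+a'$, so that
$r=k+k'+a+a'$.

Agreement at the node imposes $f_i+f_j-k$ conditions on sections of the
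subbundles, and $f_iq_i+f_jq_j-kk'$ conditions on sections of the
corresponding nilradicals. Riemann--Roch on $\tX$ therefore gives
\begin{align*}
\chi(F)&=\sum_i\Big(d_i-\frac{f_iw_i}2\Big)-\sum_{\rm nodes}\frac{a+a'}2,\\
\chi(\fu\otimes\omega)&=\sum_i\Big(rd_i-\kappa f_iw_i+\frac{f_iq_iw_i}2\Big)
-\sum_{\rm nodes}\Big(\frac{(k+k')(a+a')}2+aa'\Big).
\end{align*}
The slope of $E$ is $\kappa/r-1/2$, so our assumption on $F$ reads
$\sum(rd_i-\kappa f_iw_i)\ge r\sum(a+a')/2$. It follows that
\[
\chi(\fu\otimes\omega)\ \ge\ \frac12\sum_if_iq_iw_i
+\frac12\sum_{\rm nodes}(a^2+a'^2).
\]
If $0<f_i<r$ for all $i$, the right side is at least $(r-1)(g-1)$. If this
holds for no $i$, some node has $|f_i-f_j|=r$, and the right side is at
least $r^2/2$. In the remaining case some node has $f_i\ne f_j$, and it is
at least $(r-1)/2+1/2$. Since $r\ge3$, the integer $\chi(\fu\otimes\omega)$
is always at least two. Now apply Lemma \ref{lem:flag}.
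\end{proof}

We adapt the following count from Beilinson and Drinfeld
\cite[\S2.10]{BD}, who treat smooth curves.

\begin{prop}\label{prop:simple}
The stack of pairs $(E,\alpha)$ with $E\in\cB$ and
$0\ne\alpha\in H^0(\ad E)$ has dimension at most $n-2$.
\end{prop}

\begin{proof}
The eigenvalues of $\alpha$ are constant. Suppose that $t$ of them are
distinct, and fix them for the moment. They depend on $t-1$ parameters.
Decompose $E$ into generalized eigenbundles, let $\fl\subset\ad E$ be the
subbundle preserving the decomposition, and let $\alpha_0\in H^0(\fl)$ be
the nilpotent part of $\alpha$. The Jacobson--Morozov filtrations of
$\alpha_0$ at the generic points of $X$ give flags in the eigenbundles, and
a decreasing filtration of $\fl$ by saturated subsheaves $\fl_{\ge j}$,
with $\alpha_0\in H^0(\fl_{\ge2})$. Fix the types of these flags.

As in Lemma \ref{lem:flag}, the decomposed and flagged bundle is locally
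trivial in families. So its deformations together with $\alpha_0$ are
governed by the complex
\[
[\,\cdot\,,\alpha_0]\colon\ \fl_{\ge0}\longrightarrow\fl_{\ge2}.
\]
This map is generically onto, hence the second hypercohomology vanishes.
The dimension of the stratum is therefore at most
$-\chi(\gr_0)-\chi(\gr_1)$, where $\gr_j=\fl_{\ge j}/\fl_{\ge j+1}$.

For a torsion free sheaf $G$ set
$\epsilon(G)=\chi(G)+\frac12\sum w_i\rk G|_{X_i}$. Then
$\epsilon(G^*)=-\epsilon(G)$. The trace form identifies $\gr_j^*$ with
$\gr_{-j}$, and $\alpha_0$ embeds $\gr_{-1}$ in $\gr_1$ with finite
cokernel. Thus $\epsilon(\gr_0)=0$ and $\epsilon(\gr_1)\ge0$. On $X_i$ the
ranks of $\gr_0$ and $\gr_1$ add up to $r^2-1-o_i$, where $o_i$ is the
dimension of the conjugacy class of $\alpha$ at the generic point. Letting
the eigenvalues vary again, we obtain the bound
\[
n+(t-1)-\frac12\sum_io_iw_i .
\]
A nonzero conjugacy class in $\mathfrak{sl}_r$ has dimension at least
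$2(r-1)$. If $t=1$, some $o_i$ is nonzero. If $t>1$, all of them are, and
$\sum w_i\ge2$, $t\le r$. In both cases the bound is at most $n-(r-1)$.
\end{proof}

\begin{cor}\label{cor:higgs}
The stack of pairs $(E,\Phi)$ with $E\in\cB$ not stable and
$\Phi\in H^0(\ad E\otimes\omega)$ has dimension at most $2n-2$.
\end{cor}

\begin{proof}
We have $h^0(\ad E\otimes\omega)=n+h^0(\ad E)$. Use Proposition
\ref{prop:unstable} where $E$ is simple and Proposition \ref{prop:simple}
where it is not.
\end{proof}

\subsection{Integral Gorenstein curves}

Now let the triple be of type (G). Here subsheaves can have local moduli at
the singular points, so Lemma \ref{lem:flag} is not available. Let $\tg$ be
the genus of $\tX$, let $d=\deg L$, and put $\deg F=\chi(F)-(1-g)\rk F$.
Following Narasimhan and Ramanan \cite{NR2}, call $E$
\emph{$(1,1)$-stable} if $r(\deg F+1)<d\rk F$ for all subsheaves with
$0<\rk F<r$. This is an open condition.

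\begin{prop}\label{prop:11}
The general bundle in $\cB$ is $(1,1)$-stable.
\end{prop}

\begin{proof}
Let $F\subset E$ be saturated of rank $f$, let $q=r-f$, and let
$\tF\subset\nu^*E$ be the corresponding subbundle. At a singular point $z$
let $O$ be the complete local ring, $\widetilde O$ its normalization, $Q$
its total ring of fractions, and $\delta=\delta_z=\dim\widetilde O/O$. In a
general basis of $E$ over $O$, the subbundle $\tF$ is the graph of a
$q\times f$ matrix $a$ over $\widetilde O$. Let $e=e_z$ be the length of
the image of
\[
a\colon O^f\longrightarrow(\widetilde O/O)^q\subset(Q/O)^q .
\]
The kernel of this map is the completed stalk of $F$, so
$\deg F=\deg\tF-\sum e_z$. Let $Z_e\subset(\widetilde O/O)^{qf}$ be the set
of matrices with the given value of $e$, and put
\[
c_z=fq\delta-\dim Z_e+re .
\]

The pairs $(\nu^*E,\tF)$ form a stack of dimension
$(r^2-1-fq)(\tg-1)-(r\deg\tF-fd)$. To recover $E$ we choose at each $z$ a
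point of $SL_r(\widetilde O)/SL_r(O)$, which has dimension $(r^2-1)\delta$.
Since $SL_r(\widetilde O)$ acts transitively on the rank $f$ summands of
$\widetilde O^r$, prescribing $e$ is a condition of codimension at least
$fq\delta-\dim Z_e$. So the bundles with a subsheaf having these invariants
have codimension at least
\[
N+(r\deg F-fd),\qquad\text{where } N=fq(\tg-1)+\sum_zc_z .
\]
It remains to prove that $N>r$.

As $O$ is Gorenstein, $Q/O$ is the injective hull of the residue field, and
its socle is a line. Suppose first that $r=2$. Then $c_z=\delta$ if $e=0$,
$c_z=\delta+1$ if $e=1$, and $c_z\ge4$ if $e\ge2$. Hence
$N\ge\min(g,4)-1=3$.

Let $r\ge3$. Denote by $u$ and $u'$ the dimensions of the complex spans of
the columns and of the rows of $a$ modulo $O$. Clearly $u\le e$. The
transpose $O^q\to(Q/O)^f$ is the Matlis dual of $a$, so its image also has
length $e$, and $u'\le e$. The matrices with given $(u,u')$ form a set of
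dimension at most $u(f-u)+u'(q-u')+uu'\delta$. Thus for some such pair
\begin{equation}\label{eq:c}
c_z\ \ge\ \delta(fq-uu')+u^2+u'^2\ \ge\ \min(\delta,2)\,fq .
\end{equation}
Since $g\ge4$, this gives $N\ge2fq\ge2(r-1)>r$, unless $\tg=0$ and there is
just one singular point. In that case $\delta\ge4$ and $N=c_z-fq$. If
$uu'<fq$, then \eqref{eq:c} gives
\[
N\ge3(fq-uu')+uu'\ge fq+2>r .
\]
Otherwise $e\ge m=\max(f,q)\ge2$, and $N\ge re-fq\ge m^2\ge r$. Equality
throughout would force $f=q=e=2$ with $Z_2$ dense. But $e$ is lower
semicontinuous, and it is at least four for a scalar $2\times2$ matrix
whose entry lies outside the socle.
\end{proof}

\begin{lem}\label{lem:gen}
For general $E\in\cB$, the bundle $\ad E\otimes\omega$ is globally
generated.
\end{lem}

\begin{proof}
For $x\in X$ let $I_x\supset\cO_X$ be the dual of the ideal of $x$. These
sheaves form a flat family over $X$, and $I_x/\cO_X$ has length one. By
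duality we must show that $H^0(\ad E\otimes I_x)=0$ for all $x$. This is an
open condition, so one example suffices. Note that $H^0(I_x)=\C$, because
$\omega$ is globally generated \cite{Ro}.

If $J$ is torsion free of rank one and degree $j$, the $\xi\in\Pic^0X$ with
$H^0(J\otimes\xi)\ne0$ have codimension at least $g-j$. Indeed, at a
general point of a component of this locus, the tangent space lies in the
kernel of the map $H^1(\cO_X)\to H^1(J\otimes\xi)$ given by a nonzero
section. This map is onto, and $h^1(J\otimes\xi)\ge g-j$.

Take $E_0=L_1\oplus\dots\oplus L_r$, where the $L_k$ are general with
product $L$, and their degrees are nondecreasing and differ by at most one.
Since $g-2\ge2$, we have $H^0(L_kL_l^{-1}\otimes I_x)=0$ for all $k\ne l$
and all $x$. Hence $H^0(\ad E_0\otimes I_x)$ is the space $\ft$ of constant
trace free diagonal matrices. The space $H^1(L_kL_{k+1}^{-1})$ has
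dimension at least three, and for each $x$ at most a line of it dies in
$H^1(L_kL_{k+1}^{-1}\otimes I_x)$. Choose $\zeta_k$ outside all these
lines, and let $E_t$ be a deformation in $\cB$ with tangent vector
$\zeta=\sum\zeta_k$. Then
$[\,\cdot\,,\zeta]\colon\ft\to H^1(\ad E_0\otimes I_x)$ is injective for
every $x$.

Near a point $(x,0)$, the cohomology of the family $\ad E_t\otimes I_x$ is
computed by a map of free modules with source $\ft\otimes\cO$. This map
vanishes along $t=0$, and its derivative in $t$ is the injection just
described. So it is injective on fibres for small $t\ne0$. As $X$ is
compact, one value of $t$ serves for all $x$.
\end{proof}

\section{Spectral Curves and Hecke Modifications}\label{s:hecke}

\subsection{The Prym group}

The triple may again be of either type. For $b=(b_j)\in B$, let
$\pi\colon Y=Y_b\to X$ be the cover defined in the total space of $\omega$
by
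\[
p(\lambda)=\lambda^r+b_2\lambda^{r-2}+\dots+b_r=0 .
\]
We have $\pi_*\cO_Y=\bigoplus_{j=0}^{r-1}\omega^{-j}$. Let
$\tY=\coprod\tY_i$ be the pullback to $\tX$. Let $B^\circ$ be the open set
where $\pi$ is \'etale over $\Sing X$ and $\tY$ is smooth. It is nonempty,
as it contains the general point of $B_r$. For $b\in B^\circ$ each $\tY_i$
is irreducible, because $h^0(\cO_{\tY_i})=1$.

For $b\in B^\circ$, the pairs $(E,\Phi)$ with characteristic polynomial $b$
are the direct images of line bundles $\cL$ on $Y$. This is \cite{BNR} over
the smooth locus, and it is clear where $\pi$ is \'etale. Since
$\det\pi_*\cL=\Nm\cL\otimes\det\pi_*\cO_Y$, the pairs with determinant $L$
form a torsor $\cH_b$ under
\[
P_b=\ker(\Nm\colon\Pic^0Y\to\Pic^0X),
\]
and $h^{-1}(b)$ is the open subset of $\cH_b$ where $E$ is stable. The
group $P_b$ has dimension $n$, and its invariant one-forms are the trace
free sections of $\omega_Y$.

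\begin{lem}\label{lem:prym}
Let $b\in B^\circ$ be general.
\begin{enumerate}
\item[(a)] Each $\tY_i\to\tX_i$ is simply branched with monodromy group
$S_r$.
\item[(b)] $P_b$ is connected. It is an extension of the product of the
Prym varieties of the $\tY_i\to\tX_i$ by a connected affine group.
\item[(c)] If $X$ is irreducible, the classes $\cO(y-y')$, with $y\ne y'$
over one smooth point of $X$, form an irreducible curve. Its closure
$\Gamma\subset P_b$ contains $0$ and generates $P_b$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge2$ the bundle $\omega^j$ is generated at every smooth point $x$,
since $H^0(\omega^{1-j}(x))=0$. So non-simple branching at a given $x$ has
codimension two, and it does not occur for general $b$. There is no
intermediate \'etale cover of degree greater than one, because
$\bigoplus\omega^{-j}$ has no subsheaf of degree zero and rank greater than
one on $\tX_i$. Hence the subgroup generated by all local monodromies is
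transitive. It is generated by transpositions, which proves (a).

The absence of \'etale subcovers also shows that the kernel of the norm on
the Jacobian of $\tY_i$ is connected. The affine part of $\Pic^0X$ is
$\prod_z\widetilde O_z^*/O_z^*$ modulo locally constant functions. That of
$\Pic^0Y$ has $r$ such factors over each $z$, and the norm multiplies them.
So the norm is onto on affine parts, and its kernel there is a quotient of
$\prod_z(\widetilde O_z^*/O_z^*)^{r-1}$. This proves (b).

The curve in (c) is irreducible by (a), and it approaches $0$ at a
ramification point. So $\Gamma$ generates a closed connected subgroup. An
invariant form vanishing on this subgroup takes the same value on all
sheets of $Y$. Being trace free, it is zero.
\end{proof}

\subsection{The fibres and the image of $h$}

\begin{prop}\label{prop:fibre}\leavevmode
\begin{enumerate}
\item[(a)] The map $h$ is dominant, and its image contains a dense subset
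of every irreducible weighted homogeneous hypersurface in $B$.
\item[(b)] For general $b$, the fibre $h^{-1}(b)$ is big in $\cH_b$.
\end{enumerate}
\end{prop}

\begin{proof}
In type (S) these follow from Corollaries \ref{cor:onto} and
\ref{cor:higgs}. Assume type (G).

Take $E\in M$ general and let $V=T^*_EM$. Non-regular matrices have
codimension three in $\mathfrak{sl}_r$. So by Lemma \ref{lem:gen}, the
$\Phi$ that are regular at every point of $X$ form a big open subset of
$V$. Such a $\Phi$ comes from a line bundle on its spectral curve. This
line bundle extends to the nearby spectral curves, and a twist from $X$
keeps the determinant of its direct image equal to $L$. Thus the image of
$h$ contains a neighbourhood of $h(\Phi)$. The preimage in $V$ of a
weighted homogeneous hypersurface is nonempty of codimension at most one,
so it contains such a $\Phi$. This proves (a).

By (a) and Proposition \ref{prop:11}, for general $b$ the general
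$\cL\in\cH_b$ has $E=\pi_*\cL$ $(1,1)$-stable. For such $\cL$ and any
smooth points $y,y'$, the Hecke modification $E'=\pi_*\cL(y-y')$ is stable.
Indeed $E$ and $E'$ both contain $\pi_*\cL(-y')$ with colength one, so a
subsheaf $F'\subset E'$ yields a subsheaf of $E$ of the same rank and of
degree at least $\deg F'-1$.

Suppose that $D\subset\cH_b$ is a prime divisor of non-stable bundles. We
have just seen that $D-\Gamma$ is not dense. It is irreducible and contains
$D$, so it equals $D$. By Lemma \ref{lem:prym}(c), $D$ is then invariant
under all of $P_b$, which is absurd.
\end{proof}

\begin{cor}\label{cor:descend}
An element of $R$ which is constant on the very general fibre of $h$ lies
in $A$.
\end{cor}

\begin{proof}
We may assume that it is homogeneous. The general fibre is irreducible, so
the element is $h^*(u/v)$ for coprime weighted homogeneous polynomials $u$
and $v$. If $v$ were not constant, Proposition \ref{prop:fibre}(a) would
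give a point in the image of $h$ at which $v=0$ and $u\ne0$.
\end{proof}

\section{Symmetric Tensors}\label{s:tensors}

\subsection{Functions on the Prym group}

Let $S\subset\tX$ be the reduced preimage of $\Sing X$, and put
$\fv=H^0(\tX,K^{-1}(-S))$. This space of vector fields is zero in type (S)
and has dimension at most two in type (G). We write $\mathsf L_v$ for the
Lie derivative along $v$, and regard $\lambda$ as a rational one-form on
$Y$.

Let $\psi$ be a nontrivial homomorphism from $P_b$ to $\Gm$ or $\Ga$.
Compose it with the surjection
$\cL\mapsto\cL^r\otimes\pi^*\Nm\cL^{-1}$ from $\Pic^0Y$, and then with an
Abel map on each component of the smooth locus of $Y$. We obtain a function
$\varphi$ on that locus, invertible in the case of $\Gm$. The form
$d\log\varphi$, respectively $d\varphi$, is the section of $\omega_Y$
corresponding to $r\,d\psi$. In particular it is nonzero and trace free.

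\begin{prop}\label{prop:char}
For very general $b$, the group $P_b$ has no nontrivial character.
\end{prop}

\begin{proof}
Suppose otherwise. A character gives a principal divisor
$\operatorname{div}\varphi=\sum m_yy\ne0$ on $\tY$, supported over $S$,
whose coefficients add up to zero on each fibre. The divisors supported
over $S$ are parameterized by countably many connected finite \'etale
covers of $B^\circ$, and being principal is a closed condition. So one such
divisor stays principal under all parallel transport in $B^\circ$.

\emph{Type} (S). The coefficients at the two branches of a node of $Y$ are
opposite, as they are residues of a section of $\omega_Y$. Choose a node
$z\in X$, with branches $z_1,z_2\in\tX$, over which the coefficients are
not all zero. They are then not all equal. Let $b_0$ be general among the
points of $B$ for which two sheets over $z$ coincide. Because $\omega^r$ is
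very ample, $\tY_{b_0}$ is smooth and is unramified over the other nodes.
The monodromy on the sheets over $z$ is $S_r$, so we may assume that the
two colliding sheets $y,y'$ carry different coefficients.

A small loop near $b_0$ exchanges these two sheets. Subtracting the
transported divisor from the original one, we find that a fixed nonzero
multiple of
\[
(y_1-y_1')-(y_2-y_2')
\]
is principal for $b$ near $b_0$. Here the subscript indicates the branch.
This class is torsion of bounded order and tends to zero. Hence
$\int_{y_1'}^{y_1}\theta=\int_{y_2'}^{y_2}\theta$ along short paths, for
every holomorphic form $\theta$ on $\tY$.

Take $\theta=\sigma/p_\lambda$ with
$\sigma\in H^0(\tX,K\otimes\nu^*\omega^{r-1})$, where a subscript on $p$
denotes a partial derivative. Trivialize $\omega$ near $z$, and write
$\sigma=\sigma_k\,dt_k$ in a coordinate $t_k$ at $z_k$. Then
$\theta=-\sigma_k\,d\lambda/p_{t_k}$. Dividing by $\lambda(y)-\lambda(y')$
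and letting $b$ tend to $b_0$, we get
\[
\sigma_1(z_1)/p_{t_1}(y_1)=\sigma_2(z_2)/p_{t_2}(y_2).
\]
Since $(r-1)w_i\ge2$, we can choose $\sigma$ with $\sigma_1(z_1)\ne0$. But
adding to $b_r$ a section vanishing at $z$ changes the two denominators
independently, again by very ampleness. This contradicts the generality of
$b_0$.

\emph{Type} (G). The curve must be singular, so $0<\delta=g-\tg\le g$. Over
a small ball around a general point of $B^\circ$, choose functions
$\varphi_b$ with the given divisor, equal to $1$ at a chosen point over a
fixed general point of $X$. They do not lie in $\C(X)$, so by Lemma
\ref{lem:prym}(a) they generate $\C(Y_b)$ over $\C(X)$.

For $\beta\in T_bB$, differentiate $\log\varphi_b$ in the direction
$\beta$, keeping the point of $\tX$ fixed. The result is a meromorphic
function on $\tY$ which vanishes at the chosen point. It has at most simple
poles along the ramification divisor $\Ram$ and no other poles. As
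$\cO(\Ram)$ is the pullback of $\omega^{r-1}$, such functions form a space
of dimension
\[
\sum_{j=1}^{r-1}h^0(\tX,\nu^*\omega^j)=n-(r-1)(2g-2-\delta)\le n-2 .
\]
The characteristic polynomial of $\varphi_b$ over $\C(X)$ lies in a fixed
finite dimensional space. We conclude that, as a function of $b$, it has
general fibres of dimension at least two. Along such a fibre the cover
$\tY\to\tX$ is constant, and so are its branch points.

On the other hand, $\beta=\sum\beta_j\lambda^{r-j}$ fixes the branch points
to first order only if it vanishes on $\Ram$. Then $\beta/p_\lambda$ is a
trace free element of $H^0(Y,\pi^*\omega)=H^0(\omega)\oplus\C\lambda$, and
these form a line. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:functions}
For very general $b$ we have $\cO(P_b)=\Sym\fv_b$ for a subspace
$\fv_b\subset\fv$. The element $v\in\fv_b$ corresponds to the homomorphism
$P_b\to\Ga$ with differential $\mathsf L_v\lambda\in H^0(\omega_Y)$.
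\end{cor}

\begin{proof}
The regular functions on a connected algebraic group all come from its
largest affine quotient (see \cite{Br}). By Proposition \ref{prop:char},
this quotient of $P_b$ is a vector group. So consider the function
$\varphi$ attached to a homomorphism to $\Ga$. Write $\nu^*\omega=K(C)$,
where $C$ is the conductor. As $d\varphi$ has poles bounded by $\pi^*C$,
\[
\varphi\in H^0\big(\tY,\pi^*\cO(C-S)\big)
=\bigoplus_{j=0}^{r-1}H^0\big(\tX,\cO(C-S)\otimes\nu^*\omega^{-j}\big)
\lambda^j .
\]
The summands with $j\ge2$ vanish for reasons of degree, and the summand
$j=1$ is $\fv\lambda$. The component $j=0$ is locally constant, because
$d\varphi$ and $\lambda$ are trace free. Hence
$d\varphi=d(v\lambda)=\mathsf L_v\lambda$ for a unique $v\in\fv$.
\end{proof}

\subsection{Recognizing the Hitchin subalgebra}

The tangent space of $T^*M$ at $(E,\Phi)$ is the first hypercohomology of
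$[\,\cdot\,,\Phi]\colon\ad E\to\ad E\otimes\omega$, and the canonical
symplectic form is the Serre duality pairing on it. This is the computation
of \cite{BR}, which uses nothing about the curve beyond Serre duality.

Let $\eta\in A_2=B_2^*=H^1(\omega^{-1})$. Since $b_2=-\frac12\tr\Phi^2$,
the Hamiltonian vector field $\xi_\eta$ is represented, up to sign, by the
cocycle $(\eta\Phi,0)$. So it is tangent to $\cH_b$, where it is the
invariant field $\pm\eta\lambda\in H^1(\cO_Y)$. In particular $A$ commutes
with $A_2$. For $v\in\fv_b$ we find
\begin{equation}\label{eq:ham}
\xi_\eta(v)=\pm\eta\big(\tr(\lambda\,\mathsf L_v\lambda)\big)
=\mp\eta(\mathsf L_vb_2).
\end{equation}

\begin{prop}\label{prop:A}\leavevmode
\begin{enumerate}
\item[(a)] If $U\subset A_2$ has codimension at most three, then $A$ is the
Poisson centralizer of $U$ in $R$.
\item[(b)] $\dim R_2/A_2\le3$.
\end{enumerate}
\end{prop}

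\begin{proof}
Let $s\in R$. By Proposition \ref{prop:fibre}(b) and Corollary
\ref{cor:functions}, for very general $b$ the restriction of $s$ to
$h^{-1}(b)$ extends to $\cH_b$. After a choice of origin it is a polynomial
in $\fv_b$. If $\fv=0$, Corollary \ref{cor:descend} gives $R=A$, and we are
done. So assume type (G). For $0\ne v\in\fv$, the kernel of $\mathsf L_v$
on rational quadratic differentials is the line $\C v^{-2}$.

(a) Consider the $b_2$ for which $\mathsf L_vb_2$ lies in
$U^\perp\subset B_2$ for some $v\ne0$. They form a set of dimension at most
$\dim\PP(\fv)+3+1\le5$, whereas $\dim B_2=3g-3\ge9$. By \eqref{eq:ham}, the
fields $\xi_\eta$ with $\eta\in U$ therefore span the dual of $\fv_b$ for
very general $b$. An element commuting with $U$ is thus constant on the
very general fibre, and lies in $A$.

(b) Let $0\ne s\in R_2$. Its degree on the fibres is bounded on a Zariski
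dense set of $b$. So there is a largest $k$ for which some
$\xi_{\eta_1}\cdots\xi_{\eta_k}s$ is nonzero. By (a), these $k$-fold
derivatives lie in $A$, and they have degree $k+2$. Together they define a
polynomial map $\tau\colon B\to\Sym^kB_2$ of weight $k+2$.

Put $\iota_b(v)=\mathsf L_vb_2$. This maps $\fv$ to a fixed finite
dimensional space of rational quadratic differentials containing $B_2$. By
\eqref{eq:ham}, for very general $b$ we have
\[
\tau(b)=\Sym^k(\iota_b)\,\sigma(b),
\]
where $\sigma(b)\in\Sym^k\fv$ is, up to a universal constant, the part of
degree $k$ of $s$ on $\cH_b$. The map $\iota_b$ is injective unless $b_2$
lies in a set of dimension at most two. Hence this equation defines
$\sigma$ as a regular map on a big open subset of $B$, and so on all of
$B$. It is nonzero and has weight $(k+2)-2k=2-k$.

There are no nonzero polynomials on $B$ of negative weight or of weight
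one. So either $k=0$ and $s\in A_2$, or $k=2$ and $\sigma$ is constant.
Taking the quadratic part on the fibres therefore embeds $R_2/A_2$ in
$\Sym^2\fv$, which has dimension at most three.
\end{proof}

\section{Proofs of the Theorems}\label{s:main}

\subsection{Monodromy}

Let $\VV$ be the local system on $B^\circ$ whose fibre is the kernel of the
trace $H^1(\tY_b,\Q)\to H^1(\tX,\Q)$. Let $\Delta\subset B$ be the
complement of the largest open set to which $\VV$ extends as a local
system. Since $B$ is smooth, extensions are unique, and $\Delta$ depends
only on the restriction of $\VV$ to any dense open set.

Embed $X$ in the projective space of hyperplanes of $B_r$. Let
$X_i^\vee\subset B_r$ be the cone over the dual variety of $X_i$, that is,
the closure of the set of sections with a multiple zero at a smooth point
of $X$ lying on $X_i$. The curve $X_i$ has degree $rw_i\ge3$. So
$X_i^\vee$ is an irreducible hypersurface, it is not a hyperplane, and by
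biduality it determines $X_i$.

\begin{lem}\label{lem:dual}
The irreducible hypersurfaces of $B_r$ which lie in $\Delta$ and are not
hyperplanes are exactly the $X_i^\vee$.
\end{lem}

\begin{proof}
For $b\in B_r$ the spectral curve is $\lambda^r+b_r=0$. Thus
$B_r\setminus B^\circ$ is the union of the $X_i^\vee$ and of the
hyperplanes of sections vanishing at a singular point. It remains to show
that $X_i^\vee\subset\Delta$.

A general $b\in X_i^\vee$ has one double zero on $\tX_i$, and its other
zeros are simple. So $\tY_i$ has a single singular point, of the form
$\lambda^r=t^2$. Consider the monodromy around $b$ in a small transversal
disc in $B_r$. Its eigenvalues on the vanishing cohomology are the numbers
$-\zeta$ with $\zeta^r=1$ and $\zeta\ne1$. If $r\ge3$, one of these differs
from $1$, and by the specialization sequence it occurs in $H^1(\tY_i)$. If
$r=2$, the nodal curve is irreducible, because $b_2$ has simple zeros. So
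the vanishing cycle is not homologous to zero, and the Picard--Lefschetz
transformation is nontrivial. The monodromy is trivial on the classes
coming from $\tX$, hence it is nontrivial on $\VV$, and $b\in\Delta$.
\end{proof}

\subsection{The Torelli theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We mark with a prime the objects attached to the second triple. An
isomorphism of big open subsets of $M$ and $M'$ identifies their cotangent
bundles. So it identifies $R$ with $R'$ as graded Poisson algebras. By
Proposition \ref{prop:A}(b), the space $U=A_2\cap A_2'$ has codimension at
most three in both $A_2$ and $A_2'$. By Proposition \ref{prop:A}(a), $A$
and $A'$ are both the centralizer of $U$. We obtain a $\Gm$-equivariant
isomorphism $B\simeq B'$ compatible with $h$ and $h'$.

The rank $r$ is the largest degree of a minimal generator of $A$, so
$r=r'$. The subspace $B_r$ is the common zero set of the $A_j$ with
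$0<j<r$, and its linear functions are the restrictions of the elements of
$A_r$. So our isomorphism restricts to a linear isomorphism
$B_r\simeq B_r'$.

The lowest weight part $W_1H^1$ of the cohomology of a smooth variety is a
birational invariant. By Lemma \ref{lem:prym}(b), for general $b$ the
pullback of line bundles to $\tY_b$ identifies $W_1H^1(h^{-1}(b),\Q)$ with
$\VV_b$, and it does so in families. Hence $\VV$ and $\VV'$ agree on a
dense open set, and $\Delta$ corresponds to $\Delta'$.

By Lemma \ref{lem:dual}, the linear isomorphism $B_r\simeq B_r'$ matches
the hypersurfaces $X_i^\vee$ with the $X_j'^\vee$. Its transpose therefore
matches the components of the two $r$-canonical curves. Both curves are
reduced and are embedded by their $r$-canonical systems, so $X\simeq X'$.
\end{proof}

\subsection{Curves which are not Gorenstein}

\begin{proof}[Proof of Theorem \ref{thm:example}]
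Choose distinct points $x_0,\dots,x_g\in\PP^1$. Let $X$ be obtained by
gluing them to one point, whose local ring consists of all functions taking
the same value at the $x_k$. This curve is integral and seminormal of genus
$g$. It determines the set of points up to $PGL_2$, so there are $g-2$
moduli.

Let $E$ have rank $r$ and trivial determinant, so that $\chi(E)/r=1-g$. If
$\nu^*E$ is not trivial, it contains $\cO(1)$. Then $E$ contains the rank
one sheaf $\nu_*\big(\cO(1)(-\sum x_k)\big)$, whose Euler characteristic is
$1-g$. So $E$ is not stable.

The bundles with $\nu^*E$ trivial are described by their gluing matrices.
They form the stack of $g$-tuples in $SL_r$ up to simultaneous conjugation.
Let $F$ be a saturated subsheaf of rank $f$ of such a bundle, and let $k$
be the dimension of the intersection of the $g+1$ subspaces $\tF_{x_k}$ in
the fibre of $E$ at the singular point. Then
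\[
\chi(F)=f(1-g)+\deg\tF-(f-k),
\]
with $\deg\tF\le0$ and $k\le f$. So $F$ violates stability exactly when
$\tF$ is a constant subspace preserved by all the gluing matrices. Hence
$M_X(r,\cO_X)$ is the variety of conjugacy classes of irreducible
$g$-tuples in $SL_r$, whatever the points $x_k$ may be.
\end{proof}

\end{document}
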